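\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tateext}{\operatorname{\widehat{Ext}}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\TateHH}{\operatorname{\widehat{HH}}\nolimits}
\newcommand{\stmod}{\operatorname{\underline{mod}}\nolimits}
\newcommand{\stgr}{\operatorname{\underline{gr}}\nolimits}
\newcommand{\gr}{\operatorname{gr}\nolimits}
\newcommand{\D}{\operatorname{D}\nolimits}
\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\newcommand{\coh}{\operatorname{coh}\nolimits}
\newcommand{\Proj}{\operatorname{Proj}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\La}{\Lambda}
\newcommand{\Lae}{\Lambda^{\mathrm e}}
\newcommand{\Aee}{A^{\mathrm e}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
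\newcommand{\OO}{\mathcal{O}}
\newcommand{\kos}{/\!\!/}
\newcommand{\rr}{\mathbf{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\begin{document}

\title{Canonical Rings on the Negative Side of Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E40, 16D50, 14F08, 18G80}

\keywords{Tate-Hochschild cohomology, negative products, symmetric algebras, canonical rings, support varieties}

\begin{abstract}
We show that the two sides of the Tate-Hochschild cohomology ring of a symmetric algebra can exchange their usual roles. For the trivial extension of the endomorphism algebra of a tilting bundle we compute this ring modulo nilpotents: the anticanonical ring appears in positive degrees and the canonical ring in negative degrees. This gives symmetric algebras of every complexity at least two whose positive cohomology is nilpotent, but which satisfy a finite generation condition on the negative side. When finitely many classes detect all non-projective modules, we prove that this is the only alternative to periodicity and the usual finite generation condition. The ring of automorphic forms of a cocompact Fuchsian group arises in this way if and only if the group has genus zero.
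\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\La$ be a finite dimensional symmetric algebra over an algebraically closed field $k$. This paper concerns the multiplication in the Tate-Hochschild cohomology ring
\[
\TateHH^*(\La)=\oplus_{i\in\mathbb Z}\Tateext^i_{\Lae}(\La,\La).
\]
When $\La$ is periodic, this ring has a unit of nonzero degree, and its two sides look alike. Otherwise, the known results suggest that the negative side is a dual copy of the positive side, with little multiplication of its own. Benson and Carlson \cite{BensonCarlson} proved that negative products in the Tate cohomology of a finite group vanish when the cohomology ring has depth at least two. Bergh, Jorgensen and Oppermann \cite{BJO} extended this to Calabi-Yau categories, and in particular to $\TateHH^*(\La)$; see also \cite{Linckelmann}. For an indecomposable non-periodic module over a group algebra, Carlson \cite{CarlsonNil} showed that the negative side is nilpotent whatever the depth.

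Our main result shows that the roles of the two sides can be reversed. Suppose that $\La$ is the trivial extension of the endomorphism algebra of a tilting bundle on $Y$, where $Y$ is a smooth projective variety or a Geigle-Lenzing projective space, of dimension $d$ and with canonical bundle $\omega$. We prove that, modulo a nilpotent ideal,
\[
\TateHH^*(\La)\quad\text{is}\quad \oplus_{m\in\mathbb Z}H^0(Y,\omega^m),
\]
with $H^0(Y,\omega^m)$ in degree $-m(d+1)$, and with the odd degrees omitted unless $k$ has characteristic two. When $\omega$ is ample, every class of positive degree is therefore nilpotent, while the negative side contains a domain of Krull dimension $d+1$. For instance, there is a symmetric algebra with eleven simple modules for which the ring in question is
\[
k[x,y,z]/(x^2+y^3+z^7),\qquad |x|=-42,\quad |y|=-28,\quad |z|=-12.
\]
We know of no earlier example of an indecomposable non-periodic symmetric algebra with a non-nilpotent Tate-Hochschild class of negative degree.

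Over these algebras the support varieties of Snashall and Solberg \cite{SnashallSolberg} are all trivial. The negative classes take over their task: they compute the complexity of every module, detect periodicity, and control the vanishing of $\Ext$. We call such algebras \emph{of negative type}. They complete a trichotomy. If finitely many Tate-Hochschild classes detect all the non-projective modules over an indecomposable symmetric algebra, then the algebra is periodic, satisfies the finite generation condition \textbf{Fg} of \cite{EHSST}, or is of negative type. We also prove that when the associated projective variety is a curve, its components are rational; this applies under \textbf{Fg} as well. It follows that the ring of automorphic forms of a cocompact Fuchsian group comes from an algebra of negative type exactly when the genus is zero. We do not determine which rings occur in higher dimension.

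The closest earlier work is that of Lenzing \cite{Lenzing}, who found rings of automorphic forms as orbit algebras of the Auslander-Reiten translation for wild canonical algebras. Through Happel's equivalence \cite{Happel}, these lie in the Tate cohomology ring of a single module. What is needed here is that such classes lift to Tate-Hochschild cohomology, and that they account for all of it up to nilpotents. The spaces we use are due to Geigle and Lenzing \cite{GeigleLenzing} and to Herschend, Iyama, Minamoto and Oppermann \cite{HIMO}. For trivial extensions, periodicity is studied in \cite{CDIM}, and the positive side in \cite{CMRS, HauglandSandoy, WangZhou}.

Section \ref{A} contains the trichotomy, first for triangulated categories and then for symmetric algebras. In Section \ref{B} we give an exact sequence which computes the Tate-Hochschild cohomology of the trivial extension of any algebra of finite global dimension. Section \ref{C} contains the main theorem and the examples, and shows that every section ring of a projective scheme occurs for a suitable module. The restriction on the genus is proved in Section \ref{E}.

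\section{Complete sequences}\label{A}

Throughout the paper $k$ is an algebraically closed field, $\D=\Hom_k(-,k)$, and modules are finitely generated left modules. In this section $\T$ is a $\Hom$-finite triangulated $k$-category with split idempotents and suspension $\Sigma$. We fix a $\mathbb Z$-graded, graded commutative $k$-algebra $H$ acting centrally on $\T$, and assume that $H^0$ is finite dimensional and local. Thus an element $r\in H^i$ gives natural morphisms $r_X\colon X\to\Sigma^iX$, and
\[
\Hom^*_{\T}(X,Y)=\oplus_{i\in\mathbb Z}\Hom_{\T}(X,\Sigma^iY)
\]
is a graded $H$-module.

\subsection*{Koszul objects}

We say that $r$ is \emph{nilpotent on $X$} if $(r^t)_X=0$ for some $t$, or equivalently if a power of $r$ annihilates $\Hom^*_{\T}(-,X)$. The objects on which $r$ is nilpotent form a thick subcategory. As in \cite{BIK}, we write $X\kos r$ for the cone of $r_X$. The module $\Hom^*_{\T}(W,X\kos r)$ is an extension of shifts of the kernel and the cokernel of $r$ on $\Hom^*_{\T}(W,X)$, so $r$ is nilpotent on $X\kos r$. For a sequence $\rr=r_1,\dots,r_c$ we define $X\kos\rr$ by iteration. Each $r_j$ is nilpotent on this object.

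\begin{definition}
A finite sequence $\rr$ of homogeneous elements of $H$ of nonzero even degrees is \emph{complete} if there is no nonzero object on which all the $r_j$ are nilpotent.
\end{definition}

\begin{lemma}\label{lem.torsion}
Suppose that $Y\kos\rr=0$, and that every element of $\Hom^*_{\T}(X,Y)$ is annihilated by a power of each $r_j$. Then $\Hom^*_{\T}(X,Y)=0$.
\end{lemma}

\begin{proof}
If this module is nonzero, then $r_1$ is not injective on it. Hence $\Hom^*_{\T}(X,Y\kos r_1)$ is nonzero, and its elements are again annihilated by powers of each $r_j$. After $c$ steps we find $\Hom^*_{\T}(X,Y\kos\rr)\neq0$, which is absurd.
\end{proof}

If $\rr$ is complete, then $Y\kos\rr=0$ for all $Y$. Conversely, the lemma shows that $\rr$ is complete as soon as $Y\kos\rr=0$ for all $Y$ in a set which generates $\T$ as a thick subcategory.

\begin{proposition}\label{prop.fg}
Let $\rr$ be a complete sequence, $X,Y$ objects of $\T$, and $t$ an integer. If all the $r_j$ have negative degree, then $\Hom^{\le t}_{\T}(X,Y)$ is a finitely generated $k[\rr]$-module. If they all have positive degree, then so is $\Hom^{\ge t}_{\T}(X,Y)$.
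\end{proposition}

\begin{proof}
The two cases are symmetric, and we treat the first. Put $Y_j=Y\kos(r_1,\dots,r_j)$. We prove the claim for $Y_j$ and all $t$ by descending induction on $j$, starting from $Y_c=0$.

Let $M=\Hom^*_{\T}(X,Y_{j-1})$. Then $M/r_jM$ embeds in a shift of $\Hom^*_{\T}(X,Y_j)$, so $(M/r_jM)^{\le t}$ is finitely generated. The surjection
\[
M^{\le t}/r_jM^{\le t}\to(M/r_jM)^{\le t}
\]
is bijective in all but finitely many degrees, so its source is finitely generated too. The graded Nakayama lemma now applies to $M^{\le t}$.
\end{proof}

\subsection*{The trichotomy}

We call $\T$ \emph{connected} if it is nonzero and is not the direct sum of two nonzero triangulated subcategories. The next proof is a variant of the argument behind Carlson's connectedness theorem (cf.\ \cite{CarlsonConn, BIK}).

\begin{theorem}\label{thm.trichotomy}
If $\T$ is connected and there is a complete sequence, then exactly one of the following holds:
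\begin{enumerate}
\item $H$ contains a unit of nonzero degree;
\item there is a complete sequence in positive degrees, and every homogeneous element of negative degree is nilpotent on every object;
\item there is a complete sequence in negative degrees, and every homogeneous element of positive degree is nilpotent on every object.
\end{enumerate}
\end{theorem}

\begin{proof}
The cases exclude one another since $\T\neq0$. Assume that (1) fails. If $a$ has positive degree and $b$ has negative degree, then $a^{-|b|}b^{|a|}$ is a non-unit in $H^0$, so $ab$ is nilpotent.

Let a complete sequence consist of elements $a_i$ of positive degree and elements $b_j$ of negative degree. After passing to powers, we may assume that $a_ib_j=0$ for all $i,j$. Let $\mathcal A$ be the thick subcategory of objects on which all the $a_i$ are nilpotent, and define $\mathcal B$ in the same way from the $b_j$. By Lemma \ref{lem.torsion} there are no nonzero morphisms between $\mathcal A$ and $\mathcal B$ in either direction. Hence $\mathcal A\oplus\mathcal B$ is a thick subcategory.

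For any object $X$, a shift of $X$ is a summand of $X\kos a_ib_j$, because $a_ib_j=0$. By the octahedral axiom, $X$ therefore lies in the thick subcategory generated by $X\kos a_i$ and $X\kos b_j$. Going through all the pairs $(i,j)$ in turn, we see that $X$ is generated by objects on which, for every $(i,j)$, either $a_i$ or $b_j$ is nilpotent. Such an object belongs to $\mathcal A$ or to $\mathcal B$. Thus $\T=\mathcal A\oplus\mathcal B$, and one of the summands is zero.

Suppose that $\mathcal A=0$, so that the $a_i$ form a complete sequence. Given any homogeneous $b$ of negative degree, apply the above to the sequence consisting of the $a_i$ and $b^2$. It shows that $b$ is nilpotent on every object, so (2) holds. In the same way, $\mathcal B=0$ gives (3).
\end{proof}

\subsection*{Symmetric algebras}

Let $\La$ be an indecomposable symmetric algebra which is not simple. Its stable category $\stmod\La$ is connected, since it is generated by the simple modules and the $\Ext$-quiver is connected. It is $(-1)$-Calabi-Yau, so that we have Tate duality
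\[
\Tateext^i_{\La}(M,N)\cong\D\Tateext^{-1-i}_{\La}(N,M).
\]
Let $\PP\subseteq\stmod\Lae$ be the thick subcategory of bimodules which are projective on each side. It is monoidal under $\otimes_{\La}$ and acts on $\stmod\La$. The graded endomorphism ring of its unit is $H=\TateHH^*(\La)$, and this ring acts centrally on both $\PP$ and $\stmod\La$ by $r_X=r\otimes_{\La}X$. The ring $H^0$ is a nonzero quotient of the center of $\La$, hence local. There is a unit of nonzero degree in $H$ precisely when $\La$ is periodic as a bimodule. By a complete sequence for $\La$ we mean one for $\stmod\La$.

\begin{lemma}\label{lem.bimodules}
A homogeneous element of $\TateHH^*(\La)$ which is nilpotent on every simple module is nilpotent. A complete sequence for $\La$ is also complete for $\PP$.
\end{lemma}

\begin{proof}
Let $K\in\PP$. Tensoring a complete resolution of $K$ with a module $M$ gives a complete resolution of $K\otimes_{\La}M$. Hence there are isomorphisms
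\[
\Tateext^*_{\Lae}(K,\Hom_k(M,N))\cong\Tateext^*_{\La}(K\otimes_{\La}M,N),
\]
natural in $K$. The simple bimodules are the $\Hom_k(M,N)$ with $M$ and $N$ simple.

If $r$ is nilpotent on the simple modules, then a power of $r$ annihilates $\Tateext^*_{\Lae}(\La,B)$ for each simple bimodule $B$. By induction on the length, the same holds for $B=\La$. If the members of a complete sequence are nilpotent on $K$, then they are nilpotent on each $K\otimes_{\La}M$. These modules are then projective, and the displayed formula shows that $K$ is a projective bimodule.
\end{proof}

Recall from \cite{EHSST} that $\La$ satisfies \textbf{Fg} if $\Ext^*_{\La}(\La/\rad\La,\La/\rad\La)$ is finitely generated over a commutative Noetherian graded subalgebra of $\HH^*(\La)$ containing $\HH^0(\La)$. In this case the squares of the generators of positive degree form a complete sequence. Indeed, if they are nilpotent on $M$, then $\Ext^*_{\La}(M,\La/\rad\La)$ is finite dimensional and $M$ is projective. Theorem \ref{thm.trichotomy}, Proposition \ref{prop.fg} and Lemma \ref{lem.bimodules} show how far the converse holds.

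\begin{theorem}\label{thm.symmetric}
Let $\La$ be an indecomposable non-simple symmetric algebra with a complete sequence. Then exactly one of the following holds:
\begin{enumerate}
\item $\La$ is periodic;
\item $\La$ satisfies \textbf{\textup{Fg}}, and the homogeneous elements of $\TateHH^{<0}(\La)$ are nilpotent;
\item $\La$ has a complete sequence in negative degrees, and the homogeneous elements of $\HH^{>0}(\La)$ are nilpotent.
\end{enumerate}
\end{theorem}

In the third case we say that $\La$ is \emph{of negative type}. Such an algebra fails \textbf{Fg}, but retains its main consequences.

\begin{corollary}\label{cor.negative}
Let $\La$ be of negative type, $\rr$ a complete sequence in negative degrees, and $M,N$ two $\La$-modules.
\begin{enumerate}
\item The $k[\rr]$-module $\Tateext^{\le0}_{\La}(M,N)$ is finitely generated.
\item If $\Tateext^i_{\La}(M,N)$ vanishes for $i\gg0$ or for $i\ll0$, then $\Tateext^*_{\La}(M,N)$ and $\Tateext^*_{\La}(N,M)$ are both zero. In particular, $M$ is projective if $\Ext^i_{\La}(M,M)=0$ for $i\gg0$.
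\item The complexity of $M$ is the Krull dimension of the $k[\rr]$-module $\Tateext^{\le0}_{\La}(\La/\rad\La,M)$.
\item If $M$ has bounded Betti numbers, then it is periodic in $\stmod\La$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Proposition \ref{prop.fg}. If $\Tateext^i_{\La}(M,N)=0$ for $i\ll0$, then every element is annihilated by a power of each $r_j$, and Lemma \ref{lem.torsion} applies. Tate duality gives the rest of (2), and together with (1) it gives (3).

In (4), the module in (3) has dimension at most one. Hence some homogeneous $r\in k[\rr]$ of negative degree acts on it with finite dimensional kernel and cokernel. Then $\Tateext^i_{\La}(\La/\rad\La,M\kos r)=0$ for $i\ll0$. By (2) we have $M\kos r=0$, so $r_M$ is an isomorphism.
\end{proof}

\section{Trivial extensions}\label{B}

In this section $A$ is a finite dimensional algebra of finite global dimension, and $\La=A\ltimes\D A$ is its trivial extension, which is symmetric. We grade $\La$ by giving $A$ \emph{weight} $0$ and $\D A$ weight $1$. The shift of weights is written $X(m)_j=X_{j+m}$, and the suspension is written $[1]$.

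For a graded selfinjective algebra $B$, we identify the stable category $\stgr B$ of graded modules with the quotient of $\Db(\gr B)$ by the perfect complexes (cf.\ \cite{Buchweitz}). Tate cohomology is then graded by weights. In particular,
\[
\TateHH^i(\La)=\oplus_{m\in\mathbb Z}\TateHH^i(\La)_m,\qquad \TateHH^i(\La)_m=\Hom_{\stgr\Lae}(\La,\La(m)[i]).
\]

\begin{lemma}\label{lem.weights}
Let $B$ be a non-negatively graded finite dimensional selfinjective algebra whose socle lies in weight $s$. Suppose that $X\in\Db(\gr B)$ has cohomology in weights at most $w$, and that $Z\in\Db(\gr B)$ has cohomology in weights greater than $w-s$. Then
\[
\Hom_{\Db(\gr B)}(X,Z[i])\to\Hom_{\stgr B}(X,Z[i])
\]
is bijective for all $i$.
\end{lemma}

\begin{proof}
Choose a projective resolution $F$ of $Z$ whose terms are generated in weights greater than $w-s$. These terms are injective, with socles in weights greater than $w$. Hence $\Hom(X,F^{\ge-n}[i])=0$ for all $n$ and $i$. Every morphism from a perfect complex to $Z$ factors through some brutal truncation $F^{\ge-n}$. The group on the right is therefore the colimit of the groups $\Hom(X,(F/F^{\ge-n})[i])$, and the group on the left maps bijectively to each of these.
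\end{proof}

The lemma applies to $\La$ with $s=1$, and to $\Lae$ with $s=2$.

\subsection*{Syzygies of the diagonal}

Unadorned tensor products in the rest of this section are over $A$, and tensor products of maps obey the Koszul sign rule. The algebra $\Aee$ has finite global dimension, so $\D A$ has a finite resolution $U$ by finitely generated projective bimodules. Put $P=U[1]$, and let $P^q$ be its $q$th tensor power. The functor $U\otimes-$ is the Serre functor of $\Db(A)$, and $P$ is invertible in $\Db(\Aee)$. We denote by $s\colon U\to P$ the canonical map of degree $-1$.

The trivial extension $\Gamma=A\ltimes U$ is a differential graded algebra with a weight grading, and it is quasi-isomorphic to $\La$. We use this to identify the derived categories of graded modules, and of graded bimodules, over $\Gamma$ and $\La$. For $q\ge0$ let
\[
C_q=\Gamma\otimes P^q=P^q\oplus(U\otimes P^q),
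\]
with the two summands in weights $q$ and $q+1$. We make this left $\Gamma$-module into a bimodule by letting $U$ act from the right through the isomorphism
\[
\tau_q=(s^{-1}\otimes1)\circ(1\otimes s)\colon P^q\otimes U\to P^{q+1}\to U\otimes P^q.
\]
Thus $C_0=\Gamma$. These are relative versions of the bimodules of noncommutative forms which Wang \cite{Wang} uses to describe Tate-Hochschild cohomology.

Let $F_q=\Gamma\otimes P^q\otimes\Gamma$, and let $K_q$ be the kernel of the multiplication map $F_q\to C_q$. Its nonzero weight components are
\[
(K_q)_{q+1}=\{(-\tau_q(y),y)\mid y\in P^q\otimes U\},\qquad (K_q)_{q+2}=U\otimes P^q\otimes U,
\]
the first inside $(U\otimes P^q)\oplus(P^q\otimes U)$.

\begin{lemma}\label{lem.syzygy}
There are isomorphisms of graded bimodules $K_q\cong C_{q+1}[-1]$. Consequently $\La\cong C_q$ in $\stgr\Lae$ for all $q\ge0$.
\end{lemma}

\begin{proof}
The projection $K_q\to\Gamma\otimes P^q\otimes U$ is bijective and left $\Gamma$-linear. Following it by $s$ on the last factor, we get a closed bijection $K_q\to C_{q+1}$ of degree $-1$, which is left $\Gamma$-linear and right $A$-linear. The right action of $U$ on $K_q$ is given by $-\tau_q\otimes1$. If $s_j$ denotes $s$ applied to the $j$th factor of $P^q\otimes U\otimes U$, then right $U$-linearity is the identity
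\[
-s_{q+2}\,s_1^{-1}\,s_{q+1}=s_1^{-1}\,s_{q+2}\,s_{q+1}.
\]
This holds because the odd maps $s_1^{-1}$ and $s_{q+2}$ anticommute. Finally, $F_q$ is induced from a perfect complex over $\Aee$, so it is perfect. Hence $C_q\cong K_q[1]\cong C_{q+1}$ in the stable category.
\end{proof}

\begin{theorem}\label{thm.sequence}
Let $A$ be an algebra of finite global dimension and $\La$ its trivial extension. Given $m\in\mathbb Z$, choose $p,q\ge1$ with $q-p=m$. Then there is a long exact sequence
\[
\cdots\to\TateHH^i(\La)_m\xrightarrow{\lambda}\Ext^i_{\Aee}(P^p,P^q)\xrightarrow{\delta}\Ext^i_{\Aee}(P^{p+1},P^{q+1})\to\TateHH^{i+1}(\La)_m\to\cdots
\]
in which $\delta(f)=f\otimes1_P-1_P\otimes f$.
\end{theorem}

\begin{proof}
Both $C_p$ and $Z=C_q(m)$ lie in weights $p$ and $p+1$. By Lemmas \ref{lem.syzygy} and \ref{lem.weights} we have
\[
\TateHH^i(\La)_m\cong\Hom(C_p,Z[i]),
\]
with morphisms taken in the derived category of graded bimodules. Apply $\Hom(-,Z[i])$ to the triangle $K_p\to F_p\to C_p\to K_p[1]$. By adjunction,
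\[
\Hom(F_p,Z[i])=\Ext^i_{\Aee}(P^p,P^q),
\]
and the resulting map $\lambda$ sends a morphism $C_p\to Z[i]$ to its component of weight $p$.

The cone of $\Gamma\otimes(K_p)_{p+1}\otimes\Gamma\to K_p$ has cohomology in weights at least $p+2$, so it has no nonzero morphisms to any $Z[i]$. Hence restriction to weight $p+1$ gives
\[
\Hom(K_p,Z[i])\cong\Ext^i_{\Aee}(P^p\otimes U,U\otimes P^q).
\]
A chain map $f\colon P^p\to P^q$ of degree $i$ induces a map $F_p\to Z$, whose restriction to $(K_p)_{p+1}\cong P^p\otimes U$ is
\[
\tau_q\circ(f\otimes1_U)-(1_U\otimes f)\circ\tau_p=(-1)^i(s^{-1}\otimes1)\circ(f\otimes1_P-1_P\otimes f)\circ(1\otimes s).
\]
Up to an isomorphism of the target, this is $\delta(f)$.
\end{proof}

\subsection*{The action on modules}

Let $\iota\colon\Db(A)\to\stgr\La$ be the functor which places a complex in weight zero. The first part of the next result is Happel's theorem \cite{Happel}. We include the argument because we need the isomorphisms it provides.

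\begin{proposition}\label{prop.action}
The functor $\iota$ is an equivalence, and there are natural isomorphisms $\iota(X)(q)\cong\iota(P^q\otimes X)$ for $q\ge0$. Under these, a class $\zeta\in\TateHH^i(\La)_m$ acts on $\iota(X)(p)$ as
\[
\lambda(\zeta)\otimes1\colon P^p\otimes X\to P^q\otimes X[i].
\]
\end{proposition}

\begin{proof}
The functor is fully faithful by Lemma \ref{lem.weights}. Since $\tau_q$ is invertible, $C_q\cong P^q\otimes\Gamma$ as $A$-$\Gamma$-bimodules. Hence $C_q\otimes^{\mathbf L}_{\Gamma}X$ is $P^q\otimes X$, placed in weight $q$. Tensoring the isomorphism $\La\cong C_q$ with $X$ now gives the natural isomorphisms. As $P$ is invertible, the image of $\iota$ is closed under all shifts of weight. It thus contains all graded simple modules, and $\iota$ is an equivalence.

The class $\zeta$ is represented by a morphism $C_p\to C_q(m)[i]$. After tensoring with $X$, both sides are concentrated in weight $p$, where the morphism is $\lambda(\zeta)\otimes1$.
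\end{proof}

\section{Canonical rings}\label{C}

We now apply Section \ref{B} to algebras coming from geometry. Fix $d\ge1$, and let $Y$ be of one of the following two kinds.

(a) $Y$ is a connected smooth projective variety of dimension $d$ with a tilting bundle $T$, and $\omega$ is its canonical bundle.

(b) $Y$ is a \emph{Geigle-Lenzing projective space}. Here we are given linear forms $\ell_1,\dots,\ell_n$ in $t_0,\dots,t_d$, defining hyperplanes in general position, and integers $p_1,\dots,p_n\ge2$. The ring
\[
R=k[t_0,\dots,t_d,x_1,\dots,x_n]/(x_1^{p_1}-\ell_1,\dots,x_n^{p_n}-\ell_n)
\]
is graded by the abelian group $\mathbb L$ with generators $\vec c=\deg t_j$ and $\vec x_i=\deg x_i$, and relations $p_i\vec x_i=\vec c$. The category $\coh Y$ is the quotient of the category of finitely generated $\mathbb L$-graded $R$-modules by those of finite length. We write $\omega\otimes-$ for the shift by
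\[
\vec\omega=(n-d-1)\vec c-\vec x_1-\cdots-\vec x_n,
\]
and $H^0(Y,\omega^m)$ for $\Hom(\OO,\OO(m\vec\omega))=R_{m\vec\omega}$. The nonzero homogeneous elements of $R$ are not zero divisors, and $T=\oplus_{0\le\vec x\le d\vec c}\,\OO(\vec x)$ is a tilting bundle.

We use the following facts, for which we refer to \cite{Bondal} in case (a), and to \cite{GeigleLenzing, HIMO} in case (b). The $\Ext$ groups in $\coh Y$ vanish above degree $d$, and $\omega\otimes-[d]$ is a Serre functor on $\Db(\coh Y)$. The algebra $A=\End(T)^{\mathrm{op}}$ has finite global dimension, and there is an equivalence $\Db(\coh Y)\simeq\Db(A)$ taking $T$ to $A$. We identify these two categories, and put
\[
\La_Y=A\ltimes\D A.
\]
This is an indecomposable non-simple symmetric algebra.

Let $V=U[-d]$, so that $P=V[d+1]$. Since Serre functors are unique, we may fix an isomorphism of functors $V\otimes_A-\cong\omega\otimes-$. Proposition \ref{prop.action} then identifies $\omega\otimes-$ with the autoequivalence $(1)[-d-1]$ of $\stgr\La_Y$. Hence
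\begin{equation}\label{eq.orbit}
\Tateext^i_{\La_Y}(\iota X,\iota X)_m\cong\Hom_Y(X,\omega^m\otimes X[a]),\qquad a=i+m(d+1).
\end{equation}
We call $a$ the \emph{excess} of a class of degree $i$ and weight $m$. Excess is additive under products. The classes of excess zero in \eqref{eq.orbit} form the ring $\oplus_m\Hom_Y(X,\omega^m\otimes X)$.

\begin{lemma}\label{lem.natural}
Every natural transformation from $\omega^p\otimes-$ to $\omega^q\otimes-$ on $\coh Y$ is multiplication by a unique section of $\omega^{q-p}$.
\end{lemma}

\begin{proof}
The section must be the value at $\OO$, and after subtracting it we may assume that this value is zero. By naturality the transformation vanishes on every line bundle which embeds in $\OO$. Every coherent sheaf is a quotient of a finite direct sum of sufficiently negative line bundles, and these embed in $\OO$.
\end{proof}

\begin{lemma}\label{lem.sections}
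Let $p,q\ge1$ and $m=q-p$, and let $e$ be the projective dimension of $A$ over $\Aee$.
\begin{enumerate}
\item $\Ext^a_{\Aee}(V^p,V^q)=0$ unless $0\le a\le d+e$.
\item Sending $g$ to the section by which it acts on coherent sheaves gives a bijection $\Ext^0_{\Aee}(V^p,V^q)\to H^0(Y,\omega^m)$.
\item For every such $g$ we have $g\otimes1_V=1_V\otimes g$ in $\Ext^0_{\Aee}(V^{p+1},V^{q+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tensoring on the right with the inverse $V^{-p}$ of $V^p$ gives
\[
\Ext^a_{\Aee}(V^p,V^q)\cong\Ext^a_{\Aee}(A,V^m).
\]
The cohomology $H^j(V^m)\cong\Ext^j_Y(T,\omega^m\otimes T)$ vanishes unless $0\le j\le d$. This proves (1). It also shows that $\Ext^0_{\Aee}(A,V^m)$ is the set of those $z\in H^0(V^m)$ which commute with all elements of $A$.

The complex of left modules $V^{-p}$ corresponds to the bundle $T'=\omega^{-p}\otimes T$, and its endomorphisms are the right multiplications by elements of $A$. Thus evaluation at $T'$ identifies $\Ext^0_{\Aee}(V^p,V^q)$ with the set of morphisms $\omega^p\otimes T'\to\omega^q\otimes T'$ which commute with all endomorphisms of $T'$. By Lemma \ref{lem.natural} the value of any $g$ is multiplication by a section. Conversely, multiplication by any section commutes with the endomorphisms of $T'$, and it determines the section. This proves (2).

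On a sheaf $F$, the morphism $g\otimes1_V$ acts as $g_{\omega\otimes F}$, and $1_V\otimes g$ acts as $\omega\otimes g_F$. Both are multiplication by the section attached to $g$. So (3) follows from (2), applied to $p+1$ and $q+1$.
\end{proof}

Define a graded domain
\[
S(Y)=\oplus_mH^0(Y,\omega^m),\qquad\text{with $H^0(Y,\omega^m)$ in degree $-m(d+1)$.}
\]
Here $m$ runs through all integers if $k$ has characteristic two, and otherwise through those for which $m(d+1)$ is even. We can now prove the main result.

\begin{theorem}\label{thm.main}
There is a decomposition
\[
\TateHH^*(\La_Y)=S\oplus N,
\]
where $S$ is a graded subring isomorphic to $S(Y)$, and $N$ is a nilpotent ideal. On the module $\iota F$ attached to a coherent sheaf $F$, an element of $S$ acts as multiplication by the corresponding section.
\end{theorem}

\begin{proof}
Let $i$ and $m$ be integers, and put $a=i+m(d+1)$. Since $P=V[d+1]$, Theorem \ref{thm.sequence} gives an exact sequence
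\[
\Ext^{a-1}_{\Aee}(V^{p+1},V^{q+1})\to\TateHH^i(\La_Y)_m\xrightarrow{\lambda}\Ext^a_{\Aee}(V^p,V^q)\xrightarrow{\delta}\Ext^a_{\Aee}(V^{p+1},V^{q+1}).
\]
By Lemma \ref{lem.sections}(1), the excess of a nonzero class lies between $0$ and $d+e+1$. Hence the classes of positive excess span a nilpotent ideal $N$, and those of excess zero span a complementary subring $S$. Moreover, $\lambda$ identifies the weight $m$ part $S_m$ with the kernel of $\delta$ on $\Ext^0_{\Aee}(V^p,V^q)$.

To find this kernel, write $P=L\otimes_kV$ with $L=k[d+1]$. An element $g\in\Ext^0_{\Aee}(V^p,V^q)$ corresponds to $f=\theta\otimes g$, where $\theta\colon L^{\otimes p}\to L^{\otimes q}$ sends the standard generator to the standard generator. The map $\theta$ has degree $-m(d+1)$, so
\[
1_L\otimes\theta=(-1)^{m(d+1)}\,\theta\otimes1_L.
\]
By Lemma \ref{lem.sections}(3) we obtain
\[
\delta(g)=g\otimes1_V-(-1)^{m(d+1)}1_V\otimes g=\bigl(1-(-1)^{m(d+1)}\bigr)\,g\otimes1_V.
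\]
Since $V$ is invertible, the map $g\mapsto g\otimes1_V$ is injective. Thus $S_m$ has the same dimension as $H^0(Y,\omega^m)$ when $m$ occurs in $S(Y)$, and $S_m=0$ otherwise.

By \eqref{eq.orbit}, evaluation on $\iota\OO$ is a ring homomorphism
\[
\varepsilon\colon S\to\oplus_{m\in\mathbb Z}H^0(Y,\omega^m).
\]
If $\zeta\in S_m$ and $\varepsilon(\zeta)=0$, then $\lambda(\zeta)$ acts as zero on $\OO$ by Proposition \ref{prop.action}. Then $\lambda(\zeta)=0$ by Lemma \ref{lem.sections}(2), and so $\zeta=0$. Comparing dimensions, we see that $\varepsilon$ is an isomorphism onto $S(Y)$.

Finally, $\zeta$ acts on $\stgr\La_Y$ as a natural transformation from the identity to $\omega^m\otimes-$. By Lemma \ref{lem.natural}, it is multiplication by $\varepsilon(\zeta)$ on coherent sheaves.
\end{proof}

\subsection*{Finite generation}

We say that sections $s_0,\dots,s_c$ of $\omega^m$ \emph{have no common zeros} if no nonzero coherent sheaf is annihilated by powers of all of them. For a variety this has its usual meaning.

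\begin{theorem}\label{thm.semiample}
The algebra $\La_Y$ has a complete sequence if and only if, for some $m\neq0$, there are sections of $\omega^m$ with no common zeros. When $m$ is even, any finite set of such sections is a complete sequence.
\end{theorem}

\begin{proof}
Suppose that $\mathbf s=s_0,\dots,s_c$ are such sections. After squaring, we may assume that $m$ is even, and we view them as elements of $S$.

Suppose that they are all nilpotent on $\iota X$ for some nonzero $X\in\Db(\coh Y)$. After a shift, the top cohomology of $X$ is a nonzero sheaf $F$ in degree zero. Apply the naturality of $s_j^t$ to the truncation morphism $X\to F$, and take cohomology in degree zero. This shows that a power of each $s_j$ annihilates $F$, a contradiction.

If $M$ is a simple module, then $M\kos\mathbf s$ is gradable and hence of the form $\iota X$. It is therefore zero, and $\mathbf s$ is complete by the remark after Lemma \ref{lem.torsion}.

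Conversely, if there is a complete sequence, then by Theorem \ref{thm.symmetric} there is one whose degrees all have the same sign. Changing its members by nilpotent elements and passing to powers, we may assume that they all lie in one $S_m$. They have no common zeros by the last statement of Theorem \ref{thm.main}.
\end{proof}

For example, $\La_Y$ satisfies \textbf{Fg} for every Fano variety $Y$ with a tilting bundle. Among the Geigle-Lenzing spaces, all three cases of the trichotomy occur.

\begin{corollary}\label{cor.GL}
Let $Y$ be a Geigle-Lenzing projective space, and put
\[
\kappa=n-d-1-\sum_{i=1}^n\frac1{p_i}.
\]
\begin{enumerate}
\item If $\kappa<0$, then $\La_Y$ satisfies \textbf{\textup{Fg}} and is not periodic.
\item If $\kappa=0$, then $\La_Y$ is periodic.
\item If $\kappa>0$, then $\La_Y$ is of negative type. The ideal $\HH^{>0}(\La_Y)$ is nilpotent, whereas $\TateHH^{\le0}(\La_Y)$ contains a finitely generated domain of Krull dimension $d+1$.
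\end{enumerate}
In \textup{(1)} and \textup{(3)}, the module $\La_Y/\rad\La_Y$ has complexity $d+1$.
\end{corollary}

\begin{proof}
If $m$ is divisible by $2p_1\cdots p_n$, then $m\vec\omega=m\kappa\,\vec c$. When $\kappa=0$, this gives a unit of nonzero degree in $S(Y)$.

Otherwise, choose such an $m$ with $m\kappa>0$. The sections $t_0^{m\kappa},\dots,t_d^{m\kappa}$ generate a polynomial ring over which $R$ is finite. Hence they have no common zeros, and $S(Y)$ is finite over this polynomial ring. The homomorphism $\mathbb L\to\mathbb Q$ with $\vec c\mapsto1$ sends $\vec\omega$ to $\kappa$, and it is non-negative on the degrees occurring in $R$. So $R_{j\vec\omega}=0$ whenever $j\kappa<0$.

The claims now follow from Theorems \ref{thm.main}, \ref{thm.semiample} and \ref{thm.symmetric}. For the complexity, note that the polynomial ring acts faithfully on the Tate cohomology ring of $\La_Y/\rad\La_Y$, by Lemma \ref{lem.bimodules}.
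\end{proof}

Since $\kappa>0$ for $n$ large, there are algebras of negative type of every complexity at least two, over every algebraically closed field.

\begin{example}
Let $A$ be the canonical algebra of type $(2,3,p)$. Its quiver consists of three paths of lengths $2$, $3$ and $p$ with a common source and a common target, and the only relation is that the sum of these paths is zero. This is the case $d=1$, $n=3$, with
\[
R\cong k[x,y,z]/(x^2+y^3+z^p)\qquad\text{and}\qquad\kappa=\tfrac16-\tfrac1p.
\]
For $p=6$ the trivial extension $\La$ is periodic. For $p=5$ and $p=7$ the group $\mathbb L$ is infinite cyclic. The elements $x,y,z$ have degrees $3p,2p,6$ in it, and $\vec\omega$ is the generator $p-6$. In both cases $\TateHH^*(\La)$ is therefore $R$ modulo nilpotents, with
\[
(|x|,|y|,|z|)=\left\{
\begin{array}{ll}
(30,20,12)&\text{if $p=5$,}\\
(-42,-28,-12)&\text{if $p=7$.}
\end{array}\right.
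\]
\end{example}

\subsection*{Tate cohomology rings of modules}

For a single module there is no restriction on the section rings which occur.

\begin{theorem}\label{thm.modules}
Let $X$ be a nonempty projective scheme over $k$ and $L$ a line bundle on $X$. Then there are a symmetric algebra $\La$, a $\La$-module $M$ and an integer $d\ge1$ such that $\Tateext^*_{\La}(M,M)$ is the direct sum of a nilpotent ideal and a subring isomorphic to
\[
\oplus_{m\in\mathbb Z}H^0(X,L^m),
\]
with $H^0(X,L^m)$ in degree $-m(d+1)$.
\end{theorem}

\begin{proof}
Writing $L$ as a quotient of two very ample line bundles, embed $X$ in a product $B$ of two projective spaces so that $\OO(1,-1)$ restricts to $L$. Let $\pi\colon Y\to B$ be the $\mathbb P^1$-bundle which compactifies the total space of $\omega_B\otimes\OO(-1,1)$, and let $d=\dim Y$. Embed $B$ in $Y$ as the zero section. By adjunction $\omega_Y|_B\cong\OO(1,-1)$, so $\omega_Y|_X\cong L$.

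If $T_B$ is a tilting bundle on $B$, then
\[
\pi^*T_B\oplus\bigl(\pi^*T_B(t,t)\otimes\OO_{\pi}(1)\bigr)
\]
is a tilting bundle on $Y$ for $t\gg0$, by the projective bundle formula \cite{Orlov} and Serre vanishing. Take $\La=\La_Y$ and $M=\iota\OO_X$. By \eqref{eq.orbit}, the excess of a nonzero class in $\Tateext^*_{\La}(M,M)$ lies between $0$ and $d$. The classes of excess zero form the stated ring.
\end{proof}

Taking $X$ integral of positive dimension and $L$ ample, we get an indecomposable non-periodic module with the homogeneous coordinate ring of $X$ on the negative side. Thus the theorem of Carlson quoted in the introduction does not extend from group algebras to symmetric algebras.

\section{Curves}\label{E}

In this last section we show that, in contrast to Theorem \ref{thm.modules}, not every curve occurs for Tate-Hochschild cohomology. Let $\La$ be an indecomposable non-simple symmetric algebra, and write $\otimes$ for $\otimes_{\La}$. We call $I\in\PP$ \emph{invertible} if $I\otimes J\cong\La\cong J\otimes I$ in $\PP$ for some $J$. We need a rigidity statement of the kind used by Rouquier in \cite{Rouquier}.

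\begin{lemma}\label{lem.countable}
Let $E$ be a simple module. As $I$ runs through the invertible objects of $\PP$, the modules $I\otimes E$ fall into countably many isomorphism classes in $\stmod\La$.
\end{lemma}

\begin{proof}
Let $M$ be a module without projective summands which is stably isomorphic to $I\otimes E$. A variety of modules of fixed dimension has only finitely many open orbits, so it suffices to show that the orbit of $M$ is open.

If it is not, then there is a $\La[[t]]$-module $\widetilde M$, free of finite rank over $k[[t]]$, which reduces to $M$ modulo $t$, and whose generic fiber $\widetilde M_{K}$ over $K=k((t))$ is not isomorphic to $M_K$. Let $J$ be inverse to $I$. The lattice $J\otimes\widetilde M$ reduces to $E\oplus Q$ with $Q$ projective. Lift the inclusion of $Q$ to a map $Q[[t]]\to J\otimes\widetilde M$. This map is injective modulo $t$, so it is injective and its cokernel $\widetilde E$ is a lattice reducing to $E$.

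Comparing the ranks of the primitive idempotents of $\La$, we see that $\widetilde E_K\cong E_K$. Hence $J\otimes\widetilde M_K$ is stably isomorphic to $E_K$, and $\widetilde M_K$ is stably isomorphic to $M_K$. These two modules have the same dimension, and $M_K$ has no projective summands. They are therefore isomorphic, a contradiction.
\end{proof}

Assume now that $\La$ is not periodic and has a complete sequence. By Theorem \ref{thm.symmetric}, the quotient $H_{\mathrm{red}}$ of $H=\TateHH^*(\La)$ by its nilradical is concentrated on one side. It is finitely generated, by Lemma \ref{lem.bimodules} and Proposition \ref{prop.fg} applied to $\PP$. Hence $\Proj H_{\mathrm{red}}$ is a projective scheme over $k$.

\begin{theorem}\label{thm.rational}
Let $k$ be uncountable, and let $\La$ be an indecomposable non-periodic symmetric algebra which satisfies \textbf{\textup{Fg}} or is of negative type. If $\Proj H_{\mathrm{red}}$ is a curve, then its one-dimensional components are rational.
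\end{theorem}

\begin{proof}
Choose an even integer $e\neq0$, of the same sign as the degrees in $H_{\mathrm{red}}$, such that $H'=\oplus_{j\ge0}H^{je}$ is generated by $H^e$ over $H^0$. Put $X=\Proj H'$, so that $X_{\mathrm{red}}=\Proj H_{\mathrm{red}}$. Homogeneous elements of $H'$ of nonzero degree with no common zero on $X$ form a complete sequence. Indeed, the ideal they generate contains a power of each member of a given complete sequence on that side.

Let $E=\La/\rad\La$. For a module $M$, let $\mathcal E(M)$ be the sheaf on $X$ associated to $\oplus_j\Tateext^{je}_{\La}(E,M)$. It is coherent by Proposition \ref{prop.fg}, and $\mathcal E$ takes triangles to long exact sequences. The support of $\mathcal E(E)$ is all of $X$. For if $\mathcal E(E)$ vanishes where $f\neq0$, then $f$ is nilpotent on $E$, and hence nilpotent by Lemma \ref{lem.bimodules}.

Let $C$ be a one-dimensional component of $X_{\mathrm{red}}$, with normalization $\widetilde C$, and let $x$ be a smooth closed point of $C$. We attach an invertible bimodule to $x$. Choose a homogeneous $r\in H'$ of nonzero degree whose set of zeros $Z$ is finite and contains $x$. Choose also $u,v\in H'$ of the same nonzero degree, such that $u$ has no zero in $Z$ and the only zero of $v$ in $Z$ is $x$. Form a triangle in $\PP$
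\[
\Sigma^{-|r|}\La\xrightarrow{r}\La\to K\to\Sigma^{1-|r|}\La.
\]
The sequence $r,u$ is complete for $\PP$, so $K\kos u=0$ and $u_K$ is invertible. Fitting's lemma for $u_K^{-1}v_K$ gives $K=K_1\oplus K_2$, with $v$ nilpotent on $K_1$ and invertible on $K_2$. Let $I_j$ be the fiber of $\La\to K_j$. The octahedral axiom gives triangles
\begin{equation}\label{eq.triangles}
\Sigma^{-|r|}\La\to I_1\to K_2\to,\qquad \Sigma^{-|r|}\La\to I_2\to K_1\to.
\end{equation}
In each of them, the first map followed by $I_j\to\La$ is $r$, and the second map is the restriction of the given map on $\La$.

We claim that $K_1\otimes K_2=0$. The element $v$ is nilpotent on this object, since it acts through the left factor. On the other hand, $K_1$ lies in the thick subcategory generated by $\La$. So $K_1\otimes K_2$ lies in the thick subcategory generated by $K_2$, on which $v$ is invertible. This proves the claim, and $K_2\otimes K_1=0$ for the same reason.

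It follows that $K_1\otimes I_2\cong K_1$. Tensoring the triangle which defines $I_1$ with $I_2$, we see that $I_1\otimes I_2$ is the fiber of $I_2\to K_1$. By \eqref{eq.triangles} this fiber is $\Sigma^{-|r|}\La$. The same holds for $I_2\otimes I_1$, so $I_x:=I_1$ is invertible.

Next we compute $\mathcal E(I_x\otimes E)$. Both $r$ and $v$ are nilpotent on $K_1\otimes E$, so the sheaves attached to its shifts are supported at $x$. Hence
\[
\mathcal E(I_x\otimes E)\to\mathcal E(E)
\]
is an isomorphism away from $x$. The element $v$ is invertible on $K_2\otimes E$ and vanishes at $x$. By Nakayama's lemma, the sheaves attached to the shifts of $K_2\otimes E$ vanish near $x$. So, by \eqref{eq.triangles}, the displayed map is multiplication by $r$ near $x$.

Pull the two sheaves back to $\widetilde C$ and divide by torsion. We obtain vector bundles $\mathcal V_x$ and $\mathcal V$ of the same rank $\rho>0$, and
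\[
\det\mathcal V_x\cong(\det\mathcal V)(-\rho\, n_x\, x),
\]
where $n_x\ge1$ is the order of vanishing of $r|_C$ at $x$.

The bundle $\mathcal V_x$ depends only on the stable isomorphism class of $I_x\otimes E$. By Lemma \ref{lem.countable}, there is an uncountable set of points $x$ on which both this class and $n=n_x$ are constant. For $x,y$ in this set, the divisor $\rho n(x-y)$ is principal. The $\rho n$-torsion of the Jacobian of $\widetilde C$ is finite, so two distinct points of $\widetilde C$ are linearly equivalent. Thus $\widetilde C\cong\mathbb P^1$.
\end{proof}

Let $G\subset\mathrm{PSL}_2(\mathbb R)$ be a cocompact Fuchsian group, and let $M_*(G)$ be its ring of automorphic forms, graded by the (even) weight. Then $\Proj M_*(G)$ is the quotient of the upper half plane by $G$. Suppose that this quotient has genus zero. Let $Y$ be the Geigle-Lenzing projective line whose marked points are the elliptic points, with their orders as the integers $p_i$. Then $\kappa>0$, and
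\[
\oplus_{m\ge0}M_{2m}(G)\cong\oplus_{m\ge0}R_{m\vec\omega}
\]
as graded rings (cf.\ \cite{Lenzing}). Combining Theorem \ref{thm.main} and Corollary \ref{cor.GL} with Theorem \ref{thm.rational}, we obtain our final result.

\begin{corollary}\label{cor.automorphic}
For a cocompact Fuchsian group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ has genus zero;
\item there is a symmetric $\mathbb C$-algebra $\La$ of negative type such that $\TateHH^*(\La)$ modulo nilpotents is isomorphic to $M_*(G)$, with the forms of weight $n$ in degree $-n$.
\end{enumerate}
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BensonCarlson}
D.J.\ Benson, J.F.\ Carlson, \emph{Products in negative cohomology}, J.\ Pure Appl.\ Algebra 82 (1992), 107--129.

\bibitem{BIK}
D.J.\ Benson, S.B.\ Iyengar, H.\ Krause, \emph{Local cohomology and support for triangulated categories}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 41 (2008).

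\bibitem{BJO}
P.A.\ Bergh, D.A.\ Jorgensen, S.\ Oppermann, \emph{The negative side of cohomology for Calabi-Yau categories}, arXiv:1208.5785.

\bibitem{Bondal}
A.I.\ Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math.\ USSR-Izv.\ 34 (1990), 23--42.

\bibitem{Buchweitz}
R.-O.\ Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math.\ Surveys Monogr.\ 262, Amer.\ Math.\ Soc., 2021.

\bibitem{CarlsonConn}
J.F.\ Carlson, \emph{The variety of an indecomposable module is connected}, Invent.\ Math.\ 77 (1984), 291--299.

\bibitem{CarlsonNil}
J.F.\ Carlson, \emph{Nilpotence and duality in the complete cohomology of a module}, Beitr.\ Algebra Geom.\ 63 (2022).

\bibitem{CDIM}
A.\ Chan, E.\ Darp\"o, O.\ Iyama, R.\ Marczinzik, \emph{Periodic trivial extension algebras and fractionally Calabi-Yau algebras}, arXiv:2012.11927.

\bibitem{CMRS}
C.\ Cibils, E.\ Marcos, M.J.\ Redondo, A.\ Solotar, \emph{Cohomology of split algebras and of trivial extensions}, Glasg.\ Math.\ J.\ 45 (2003), 21--40.

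\bibitem{EHSST}
K.\ Erdmann, M.\ Holloway, N.\ Snashall, \O.\ Solberg, R.\ Taillefer, \emph{Support varieties for selfinjective algebras}, $K$-Theory 33 (2004), 67--87.

\bibitem{GeigleLenzing}
W.\ Geigle, H.\ Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite-dimensional algebras}, Lecture Notes in Math.\ 1273, Springer, 1987, 265--297.

\bibitem{Happel}
D.\ Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math.\ Soc.\ Lecture Note Ser.\ 119, Cambridge Univ.\ Press, 1988.

\bibitem{HauglandSandoy}
J.\ Haugland, M.H.\ Sand{\o}y, \emph{Higher Koszul duality and the (Fg)-condition}, preprint, 2025.

\bibitem{HIMO}
M.\ Herschend, O.\ Iyama, H.\ Minamoto, S.\ Oppermann, \emph{Representation theory of Geigle-Lenzing complete intersections}, Mem.\ Amer.\ Math.\ Soc.\ 285 (2023), no.\ 1412.

\bibitem{Lenzing}
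H.\ Lenzing, \emph{Wild canonical algebras and rings of automorphic forms}, in \emph{Finite-dimensional algebras and related topics}, Kluwer, 1994, 191--212.

\bibitem{Linckelmann}
M.\ Linckelmann, \emph{Tate duality and transfer in Hochschild cohomology}, J.\ Pure Appl.\ Algebra 217 (2013), 2387--2399.

\bibitem{Orlov}
D.O.\ Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad.\ Sci.\ Izv.\ Math.\ 41 (1993), 133--141.

\bibitem{Rouquier}
R.\ Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J.\ Inst.\ Math.\ Jussieu 10 (2011), 713--751.

\bibitem{SnashallSolberg}
N.\ Snashall, \O.\ Solberg, \emph{Support varieties and Hochschild cohomology rings}, Proc.\ London Math.\ Soc.\ 88 (2004), 705--732.

\bibitem{WangZhou}
K.\ Wang, G.\ Zhou, \emph{A symmetric counterexample to the Snashall-Solberg conjecture}, arXiv:2608.17706.

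\bibitem{Wang}
Z.\ Wang, \emph{Gerstenhaber algebra and Deligne's conjecture on the Tate-Hochschild cohomology}, Trans.\ Amer.\ Math.\ Soc.\ 374 (2021), 4537--4577.

\end{thebibliography}

\end{document}
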